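\documentclass[notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathrm{Cov}}
\newcommand{\e}{\epsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact correspondences between scalar field and fluid fluctuations in curved spacetime and their range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact correspondence between the stress tensor fluctuations of a free quantum scalar field and those of a classical relativistic fluid is established, for Gaussian Hadamard states on any globally hyperbolic spacetime. Under an explicit smallness condition on the coarse grained fluctuations, there is an ensemble of smooth, conserved fluid configurations with a random four-velocity which reproduces the mean, the noise kernel and the higher symmetrised correlations up to any prescribed order. Reverse relations are given for each fluid variable, with error bounds. For a field with a coherent part of large amplitude $A$, the shortest length at which such a fluid exists is found up to constant factors. It is $A^{-1/2}$ for minimal coupling and generically $A^{-1/3}$ otherwise. The coarse graining cannot be removed. Without it, no classical matter obeying the null energy condition reproduces the mean and the noise kernel, and no classical random field with finite fourth moments reproduces the correlations up to third order. The last statement disproves a conjecture made for non-Gaussian stochastic gravity.
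\end{abstract}
\maketitle

\section{Introduction}

The stress tensor of a classical scalar field with timelike gradient can be written as that of a fluid \cite{madsen}. Satin has proposed to extend this to fluctuations, by comparing the noise kernel of the quantum field \cite{phillips} with the covariance of a random fluid stress tensor. The four-velocity is deterministic in \cite{satin1,satin2} and random in \cite{satin3}. These correspondences are formal: terms on the two sides are paired according to the explicit factors of the metric which they carry. It is not shown that a fluid with the required covariance exists. In \cite{satin3} the reverse relations for the individual fluid variables, and the length scales on which the description applies, are left open.

Other classical descriptions do not settle these questions. The Gaussian source of stochastic gravity \cite{martin,hu} has the right covariance. But it is unbounded even after coarse graining \cite{bates1}, and a stress tensor which violates the null energy condition need not have a rest frame \cite{arnold}. Gra\~na and Calzetta \cite{grana} define an equivalent stochastic fluid by the Landau prescription, which presupposes such a frame. Fluctuating hydrodynamics \cite{kovtun}, including its recent non-Gaussian forms \cite{an}, takes the classical fluid as its starting point. Beyond second order, probability distributions have been studied for one smeared component at a time \cite{ffr}. Bates \cite{bates2} conjectured that a single classical random tensor reproduces all the symmetrised quantum correlations, and a similar matching of moments is proposed in \cite{ps}.

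In this article we turn the correspondence into an equality and determine its range. Result 1 gives a criterion for the existence of a fluid which matches the coarse grained quantum correlations exactly, up to any given order. Result 2 gives the reverse relations. Result 3 finds the length below which no such fluid exists. Result 4 shows that, without coarse graining, even a classical source free of any energy condition fails at third order. As in \cite{satin3}, the metric is fixed and no constitutive relations are imposed on the fluid.

\section{Correlations of the quantum stress tensor in curved spacetime}

We take a smooth, four dimensional, globally hyperbolic spacetime with signature $(-+++)$, and set $\hbar=1$. The field obeys $(\Box-m^2-\xi R)\phi=0$. Its stress tensor is $B_{ab}(\phi,\phi)$, where
\be
B_{ab}(\phi,\psi)=\phi_{;(a}\psi_{;b)}-\tfrac12 g_{ab}(\phi^{;c}\psi_{;c}+m^2\phi\psi)
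+\xi\big(g_{ab}\Box-\nabla_a\nabla_b+R_{ab}-\tfrac12 g_{ab}R\big)(\phi\psi)
\ee
is conserved for any two solutions. Throughout, the state is Gaussian and Hadamard. Thus $\hat\phi=\Phi+\hat\chi$, where $\Phi$ is a smooth classical solution, possibly zero, and the correlations of $\hat\chi$ follow by Wick's theorem from the Hadamard function $G(x,x')=\av{\hat\chi(x)\hat\chi(x')}$. The renormalised stress tensor is
\be\label{split}
\hat T_{ab}=\bar T_{ab}+\hat t_{ab},\qquad \hat t_{ab}=2B_{ab}(\Phi,\hat\chi)+{:}B_{ab}(\hat\chi,\hat\chi){:}\,,
\ee
with normal ordering relative to $G$. The mean $\bar T_{ab}$ is smooth and conserved, and each of the two terms in $\hat t_{ab}$ is conserved.

A \emph{probe} is a real, smooth, compactly supported symmetric tensor $f^{ab}$, and $T(f)=\int T_{ab}f^{ab}\,dv$. We write $E(\cdots)$ for classical averages, $\av{\cdots}$ for quantum expectations, and $\av{\cdots}_s$ for the latter averaged over all operator orderings. The noise kernel is $N(f,h)=\av{\hat t(f)\hat t(h)}_s$, which is four times the kernel of \cite{satin3}.

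To express it through $G$, let $\mathsf D\phi$ be the column formed by $\phi$ and its first two derivatives. Define the symmetric matrix $\mathsf B_f$ by $f^{ab}B_{ab}(\phi,\psi)=(\mathsf D\phi)^T\mathsf B_f\mathsf D\psi$, and put $\mathsf G_{IJ}=\mathsf D_I\mathsf D'_JG$. Wick's theorem gives
\be\label{noise}
N(f,h)=\mathrm{Re}\iint\Big[2\,\mathrm{tr}\big(\mathsf B_f\mathsf G\,\mathsf B'_h\mathsf G^T\big)+4(\mathsf D\Phi)^T\mathsf B_f\mathsf G\,\mathsf B'_h(\mathsf D\Phi)'\Big]dv\,dv' .
\ee
The first term is the one written out in \cite{phillips}.

The wave front set of $G$ consists of pairs of nonzero null covectors with fixed and opposite time orientations \cite{radzikowski}, and all correlations of $\hat t$ are well defined distributions \cite{bfk}. We use three standard rules \cite[Theorems 8.2.4, 8.2.10, 8.2.12]{hormander}. Wave front sets pull back under submersions. Distributions can be multiplied if their singular covectors cannot add to zero, and the singular covectors of the product are then such sums. Smearing in some of the variables gives a smooth function of the rest, if no singular covector vanishes in all the smeared variables.

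It follows that every singular covector of $N$ is nonzero and causal at both points. Hence $N_{ab}(x,f)$, smeared at one point only, is a smooth conserved tensor field.

\subsection{Short distance form}

Take normal coordinates $x^\mu$ at a point $o$, and a smooth orthonormal frame equal to the coordinate frame at $o$. For $f^{\mu\nu}(y)$ supported in the closed unit ball of $\mathbb R^4$, define the probe $f_\ell$ of size $\ell$ by
\be
T(f_\ell)=\int T_{\mu\nu}(\ell y)f^{\mu\nu}(y)\,d^4y ,
\ee
where $T_{\mu\nu}$ are frame components. Write $\Phi=A\Phi_1$ with $A\ge1$, keeping $\Phi_1$ and $G$ fixed, and put
\be
d=3\ \ \text{if}\ \ \xi\Phi_1(o)\ne0,\qquad d=2\ \ \text{otherwise}.
\ee
In terms of $\hat\chi_\ell(y)=\ell\hat\chi(\ell y)$, equation (\ref{split}) becomes
\be\label{LQ}
\hat t(f_\ell)=A\ell^{-d}\hat L_\ell(f)+\ell^{-4}\hat Q_\ell(f).
\ee
Here $\hat L_\ell$ is linear and $\hat Q_\ell$ is quadratic in $\hat\chi_\ell$, with coefficients smooth in $(\ell,y)$ down to $\ell=0$. The limiting expressions are $\hat L_0=2B^0(\Phi_0,\hat\chi)$ and $\hat Q_0={:}B^0(\hat\chi,\hat\chi){:}$. In these, $B^0$ is the flat massless form of $B$, while $\Phi_0=\Phi_1(o)$ for $d=3$ and $\Phi_0=y^\mu\partial_\mu\Phi_1(o)$ for $d=2$. Expectations of $\hat L_0$ and $\hat Q_0$ are taken in the massless Minkowski vacuum.

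We need a quantitative form of the known scaling limit of Hadamard states \cite{sv}. If each $\hat O^i$ is $\hat L$ or $\hat Q$, there are constants $C$ and $J\ge1$, depending on $r$, such that for small $\ell$
\be\label{scale}
\big|\av{\hat O^1_\ell(f_1)\cdots\hat O^r_\ell(f_r)}-\av{\hat O^1_0(f_1)\cdots\hat O^r_0(f_r)}\big|\le C\ell\prod_i\|f_i\|_{C^J}.
\ee
Moreover $\av{\hat O_\ell(y)\hat O_\ell(f)}$ is bounded on the unit ball, uniformly in $\ell$.

To prove this, let $\zeta(x,x')$ be the frame components of $\exp_{x'}^{-1}x$, and put $\sigma(\zeta)=\bm\zeta^2-(\zeta^0-i0)^2$. The Hadamard form is $G=H_0/(4\pi^2\sigma)+H_1\ln\sigma+H_2$, with smooth $H_i$ and $H_0(x,x)=1$ \cite{radzikowski,hw}. Therefore
\be
\ell^2G(\ell y,\ell y')=\frac{H_0}{4\pi^2\sigma(\zeta_\ell)}+\ell^2H_1\big[\ln\sigma(\zeta_\ell)+2\ln\ell\big]+\ell^2H_2,
\qquad \zeta_\ell=\frac{\zeta(\ell y,\ell y')}{\ell}.
\ee
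The map $\zeta_\ell=y-y'+O(\ell)$ is a submersion, smooth in $(\ell,y,y')$ through $\ell=0$. So $1/\sigma(\zeta_\ell)$ and $\ln\sigma(\zeta_\ell)$ are distributions in $(\ell,y,y')$. For small $\ell$ their singular covectors have a nonzero time component of one fixed sign at $y$, and of the opposite sign at $y'$.

A Wick graph multiplies derivatives of such factors at pairs $(y_i,y_j)$ with $i<j$. In any nonempty sum of their singular covectors, the time component at the lowest numbered vertex involved cannot vanish. Thus the product exists, and becomes a smooth function of $\ell$ on smearing in the $y_i$. Each correlation is then a polynomial in $\ell^2\ln\ell$ with coefficients smooth in $\ell$, and differs from its limit by $O(\ell)$. The uniform boundedness principle gives (\ref{scale}). For two vertices the singular covectors are nonzero at both, so smearing at one of them already gives smooth functions of $(\ell,y)$. This proves the second statement.

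We also record some flat space expressions. Let $n$ be a constant null vector, $f^{\mu\nu}=n^\mu n^\nu F$, and $\tilde F(P)=\int Fe^{-iP\cdot y}d^4y$. For future null momenta put $\alpha=n\cdot k$, $\alpha'=n\cdot k'$ and $d\tilde k=d^3k/[(2\pi)^32|\bm k|]$. Since $B^0_{\mu\nu}(\chi,\chi)n^\mu n^\nu=(n\cdot\partial\chi)^2-\xi(n\cdot\partial)^2\chi^2$, the mode expansion gives
\be\label{modes}
\hat Q_0(f)=\int d\tilde k\,d\tilde k'\Big\{2\big[\alpha\alpha'+\xi(\alpha-\alpha')^2\big]\tilde F(k-k')a_k^\dagger a_{k'}
+\Big(\big[\xi(\alpha+\alpha')^2-\alpha\alpha'\big]\tilde F(k+k')a_k^\dagger a^\dagger_{k'}+\text{h.c.}\Big)\Big\}.
\ee
Denote the symmetrised covariances of $\hat Q_0$ and $\hat L_0$ by $N_Q$ and $N_L$. At fixed $P=k+k'$ the two-particle phase space has volume $1/8\pi$, and $\alpha/(n\cdot P)$ is uniform on $[0,1]$. Hence, with $V^+$ the forward cone,
\begin{align}
N_Q(f,f)&=\frac{(\xi-\frac16)^2+\frac1{180}}{4\pi}\int_{V^+}\frac{d^4P}{(2\pi)^4}(n\cdot P)^4|\tilde F(P)|^2,\label{NQ}\\
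N_L(f,f)&=4\xi^2\Phi_1(o)^2\int d\tilde k\,\alpha^4|\tilde F(k)|^2\qquad(d=3).\label{NL}
\end{align}

\section{Random fluids and their exact correspondence with the field fluctuations}

A coarse graining is specified by a linear space $\V$ of probes, for example the averages of the components of $T_{ab}$ over a family of cells. A \emph{classical model of order $K$} on $\V$ is a random tensor field, possibly distribution valued, such that
\be\label{match}
E\big(T(f_1)\cdots T(f_r)\big)=\av{\hat T(f_1)\cdots\hat T(f_r)}_s\qquad\text{for all } f_i\in\V,\ r\le K .
\ee
The case $K=2$ equates the means and the noise kernels. By polarisation, (\ref{match}) says only that each single observable $\hat T(f)$ has the right moments. The symmetrised ordering is thus forced.

Let the probes be supported in a compact region $\U$. We call the model a \emph{fluid model} if every realisation is smooth and conserved on $\U$, and has there the form
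\be\label{fluid}
T_{ab}=(\e+p)u_au_b+p\,g_{ab}+\pi_{ab},\qquad u^au_a=-1,\quad \pi_{ab}u^b=0,\quad\pi^a{}_a=0,
\ee
with $\e+p_i>0$ for each principal pressure $p_i$.

The heat flux $q_a$ of \cite{satin3} is absent because we use the Landau frame. Some such choice is necessary for reverse relations. The variables $(\e,p,u_a,q_a,\pi_{ab})$ have thirteen independent components against ten for $T_{ab}$, and a given $T_{ab}$ can be decomposed with any $u_a$.

\subsection{The fluid variables}

The form (\ref{fluid}) with $\e+p_i>0$ is equivalent to the strict null energy condition, $T(n,n)>0$ for all null $n\neq0$. This is standard \cite{he}, and we recall the argument. Under that condition $T(u,u)$ tends to infinity on the future unit hyperboloid. It therefore has a minimum $\e$, at which $T_{ab}u^b=-\e u_a$. In the rest frame of $u$ the condition reads $\e+p_i>0$, and $T(u',u')=\e+\sum_i(\e+p_i)u_i'^2$. The minimum is thus unique and nondegenerate, and the fluid variables depend smoothly on $T_{ab}$.

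Suppose that $\bar T$ obeys the strict null energy condition on $\U$, and mark its fluid variables with a bar. In an orthonormal frame with time axis $\bar u$, let $W_{ij}=\bar\e\,\delta_{ij}+\bar T_{ij}$, and let $w>0$ be the least eigenvalue of $W$. Note that $w\le\bar\e+\bar p$. Define
\be
|t|^2=\sum_{\mu,\nu}t_{\mu\nu}^2,\qquad \kappa=9\max_\U\frac{\bar\e+\bar p}{w^2},\qquad \|t\|=\kappa\max_\U|t| .
\ee

Let $T=\bar T+t$ with $\|t\|\le1$, so that $|t|\le w/9$. For null $n$ with $n^0=1$ we have $T(n,n)\ge w-2|t|>0$. Hence $T$ is a fluid. Write $u\propto(1,\bm v)$, $j_i=-t_{0i}$ and $\delta Y=Y-\bar Y$. The eigenvalue equation, the trace and the spatial part of (\ref{fluid}) give the exact identities
\be\label{exact}
\begin{aligned}
\delta\e&=[\,t_{00}\,]-\bm j\cdot\bm v, &
(Wv)_i&=[-t_{0i}]-\delta\e\,v_i-t_{ik}v_k,\\
\delta p&=[\tfrac13t_{kk}]-\tfrac13\bm j\cdot\bm v,\qquad &
\delta\pi_{ij}&=[\,t_{ij}-\tfrac13\delta_{ij}t_{kk}]+\tfrac13\delta_{ij}\,\bm j\cdot\bm v-\frac{(\e+p)v_iv_j}{1-v^2}.
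\end{aligned}
\ee
For $Y=\e,\,p,\,(Wv)_i,\,\pi_{ij}$, denote the linear term in square brackets by $\Lambda_Y^{ab}t_{ab}$. These terms are the usual linear Landau matching \cite{kovtun,an}.

We bound the remaining terms. For any unit timelike $u'$,
\[
T(u',u')\ge\bar\e+w|\bm u'|^2-|t|(1+2|\bm u'|^2)\ge\bar\e-|t| .
\]
Together with $\e\le T_{00}$, this gives $|\delta\e|\le|t|$. The identity for $Wv$ then gives $|\bm v|\le|t|/(w-2|t|)\le2|t|/w$. Also $0<\e+p\le\frac32(\bar\e+\bar p)$ and $1-v^2\ge\frac34$. Inserting these in (\ref{exact}), we obtain for every $Y$
\be\label{rem}
|\Lambda_Y^{ab}t_{ab}|\le|t|,\qquad |\delta Y-\Lambda_Y^{ab}t_{ab}|\le\kappa|t|^2 .
\ee

\subsection{Existence of the fluid}

Let $\V$ have finite dimension $D$, and let $N$ be positive definite on it. This excludes only probes which do not fluctuate, such as symmetrised gradients of vector fields. Choose a basis with $N(f_\alpha,f_\beta)=\delta_{\alpha\beta}$, and smooth conserved tensors $X^\alpha$ with $X^\alpha(f_\beta)=\delta^\alpha_\beta$. The choice $X^\alpha_{ab}(x)=N_{ab}(x,f_\alpha)$ is always available. For $z\in\mathbb R^D$ put $X_z=\sum_\alpha z_\alpha X^\alpha$.

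Let $\gamma$ be the standard Gaussian measure on $\mathbb R^D$, and $\mathcal H_I$ its orthonormal Hermite polynomials, of degree $|I|$. For a polynomial $P(z)$, let $\av P_s$ be its symmetrised expectation with $z_\alpha$ replaced by $\hat t(f_\alpha)$. The size of the fluctuations and their departure from Gaussian statistics are measured by
\be
s^2=\int\|X_z\|^2d\gamma(z),\qquad \Delta_K^2=\sum_{3\le|I|\le K}\av{\mathcal H_I}_s^2 .
\ee

\medskip\noindent\textbf{Result 1.} \emph{Let $\bar T$ obey the strict null energy condition on $\U$, and let $K\ge2$. If}
\be\label{crit}
\eta\equiv\big(1+2\sqrt{K+2}\big)s\le1\qquad\text{\emph{and}}\qquad\Delta_K\le\tfrac12e^{-K},
\ee
\emph{then there is a fluid model of order $K$ on $\V$. It has finitely many realisations, each with $\|T-\bar T\|\le\eta$. For $K=2$ the only condition is $s\le1/5$.}
\medskip

The numerical constants do not depend on $D$. The proof combines convex duality with hypercontractivity, an idea used for other moment problems in \cite{austrin,hayakawa}.

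Let $\mathcal S=\{z:\|X_z\|\le\eta\}$. For $z\in\mathcal S$ the tensor $\bar T+X_z$ is a smooth conserved fluid, and $X_z(f_\alpha)=z_\alpha$. It is therefore enough to find a finitely supported probability measure on $\mathcal S$ with $E(P)=\av P_s$ for all $P$ of degree at most $K$.

First we show that $\mathcal S$ is large. By Jensen's inequality $\|X_a\|\le s$ for every unit vector $a$. Thus $z\mapsto\|X_z\|$ has Lipschitz constant at most $s$, and its mean is also at most $s$. Gaussian concentration \cite{ledoux} then gives $\gamma\{\|X_z\|>(1+\lambda)s\}\le e^{-\lambda^2/2}$. So the complement of $\mathcal S$ satisfies
\be
\gamma(\mathcal S^c)\le e^{-2(K+2)} .
\ee

Next, a polynomial of degree at most $K$ obeys $\|P\|_\nu\le(\nu-1)^{K/2}\|P\|_2$ for $\nu>2$, the norms being those of $L^\nu(\gamma)$ \cite{janson}. H\"older interpolation between $L^1$ and $L^\nu$ gives $\|P\|_2\le(\nu-1)^{K\nu/(2\nu-4)}\|P\|_1$. Letting $\nu\to2$, we have $\|P\|_2\le e^K\|P\|_1$.

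Suppose now that the required measure does not exist. Then the vector of quantum moments lies outside the convex hull of the vectors of monomials evaluated at points of $\mathcal S$. A separating hyperplane gives a polynomial $P=\sum_{|I|\le K}c_I\mathcal H_I$ with
\[
\|P\|_2=1,\qquad \av P_s=0,\qquad P\ge0\ \text{on }\mathcal S .
\]
By the choice of basis, $\av{\mathcal H_I}_s=0$ for $|I|=1,2$. Hence $\av P_s=0$ implies $|c_0|\le\Delta_K$. The negative part $P_-$ vanishes on $\mathcal S$, so the Cauchy--Schwarz inequality gives
\be
e^{-K}\le\|P\|_1=c_0+2\int P_-\,d\gamma\le\Delta_K+2\gamma(\mathcal S^c)^{1/2}\le\big(\tfrac12+2e^{-2}\big)e^{-K}<e^{-K}.
\ee
This contradiction proves Result 1.

\subsection{Reverse relations}

For a smooth window $F$ with $\int|F|\,dv\le1$, write $Y(F)=\int FY\,dv$.

\medskip\noindent\textbf{Result 2.} \emph{Consider any fluid model of order $K\ge2$ with $\|T-\bar T\|\le\eta\le1$, and suppose that the probes $f_i=F_i\Lambda_{Y_i}$ belong to $\V$. Then}
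\be\label{rev}
\big|\C[Y_1(F_1),Y_2(F_2)]-N(f_1,f_2)\big|\le3\eta\,(\eta/\kappa)^2 ,
\ee
\emph{and, for $r\le K$,}
\be\label{revr}
\Big|E\Big(\prod_{i=1}^r\delta Y_i(F_i)\Big)-\av{\hat t(f_1)\cdots\hat t(f_r)}_s\Big|\le\big[(1+\eta)^r-1\big](\eta/\kappa)^r .
\ee

Indeed, (\ref{rem}) gives $\delta Y_i(F_i)=t(f_i)+R_i$, with $|t(f_i)|\le\eta/\kappa$ and $|R_i|\le\eta^2/\kappa$ in every realisation. Expand the product or the covariance. The term without any $R_i$ is fixed by (\ref{match}), and the other terms add up to at most the stated bounds.

Let $\simeq$ denote equality after smearing, up to the error in (\ref{rev}), and let angular brackets on indices denote the spatial traceless part. Then
\be\label{table}
\begin{aligned}
\C[\e(x),\e(x')]&\simeq N_{000'0'}, & \C[(Wv)_i(x),(Wv)_{k'}(x')]&\simeq N_{0i0'k'},\\
\C[\e(x),p(x')]&\simeq\tfrac13N_{00k'k'},\qquad & \C[\e(x),(Wv)_{k'}(x')]&\simeq-N_{000'k'},\\
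\C[p(x),p(x')]&\simeq\tfrac19N_{iik'k'}, & \C[\pi_{ij}(x),\pi_{k'l'}(x')]&\simeq N_{\langle ij\rangle\langle k'l'\rangle},
\end{aligned}
\ee
and likewise for the other pairs. The matrix $W$ is deterministic and invertible, so the velocity correlations are included. With (\ref{noise}), each fluid covariance is thus given separately in terms of $G$ and $\Phi$. No factorisation of the moments of the fluid variables is assumed.

Some remainder in such pointwise relations is unavoidable. Let $\bar T$ be a perfect fluid, and let only $j_1$ fluctuate. Then (\ref{exact}) gives $\e+\bar p=w/2+(w^2/4-j_1^2)^{1/2}$. Take either $j_1=\pm b$ with equal probabilities, or $j_1=0,\pm\sqrt2b$ with probabilities $\frac12,\frac14,\frac14$. The mean and covariance of $T$ are the same, but $\e$ fluctuates only in the second case.

The higher correlations supply the corrections. In the model of Result 1, let $P(z)$ be the Taylor polynomial of degree $K$ of a product $Y_1(x_1)\cdots Y_r(x_r)$, found by iterating (\ref{exact}). Taylor's theorem and (\ref{match}) give
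\be
E\big(Y_1(x_1)\cdots Y_r(x_r)\big)=\av P_s+O(\eta^{K+1}),
\ee
with a constant depending only on $K$, $r$ and $\bar T$.

\subsection{Many fields and thermal states}

We now verify (\ref{crit}) in two situations. Let $C_r(c)$ be the $r$th cumulant of $\hat t(\sum c_\alpha f_\alpha)$. The generating function of the Hermite polynomials gives, as a formal power series,
\be
\sum_I\av{\mathcal H_I}_s\frac{c^I}{\sqrt{I!}}=\exp\sum_{r\ge3}\frac{C_r(c)}{r!}.
\ee
For fixed $D$ and $K$, therefore, $\Delta_K$ tends to zero at least as fast as the largest normalised cumulant of order $3,\dots,K$.

First take $\mathcal N$ independent copies of the field on any spacetime, in a state whose mean obeys the strict null energy condition on $\U$. The mean and all cumulants of the total stress tensor are proportional to $\mathcal N$. Thus $s\propto\mathcal N^{-1/2}$ and $C_r\propto\mathcal N^{1-r/2}$. For every $K$, a fluid model exists once $\mathcal N$ is large, with $\eta=O(\mathcal N^{-1/2})$.

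Next take one field with $m>0$ and $\Phi=0$, in a thermal state in Minkowski spacetime, and probes $f_\ell$ with $\ell$ large. The function $G$ is the Fourier transform of the measure
\[
d\varpi(k)=(2\pi)^{-3}\delta(k^2+m^2)\big[\theta(k^0)+n_B(|k^0|)\big]d^4k ,
\]
where $n_B$ is the Bose factor. The $r$th cumulant of $\hat t(f_\ell)$ is a sum of ring graphs. With momenta oriented along the ring, each edge carries $d\varpi(\pm k_i)$, and both signs occur because the vertex labels must both rise and fall. Each vertex carries $\tilde f(\ell(k_i-k_{i+1}))$ times a polynomial.

If all the $k_i$ lie on one sheet of the mass shell, some edge has the weight $n_B$ alone. Otherwise some vertex joins opposite sheets, and $\tilde f$ is evaluated at an energy exceeding $\ell|k_i^0|$. In either case the integrand decays rapidly in one momentum, uniformly for large $\ell$. A chain of $r-1$ remaining vertices confines each other momentum to a volume $O(\ell^{-3})$, with rapidly decaying tails. The cumulant is therefore $O(\ell^{-3(r-1)})$.

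For $r=2$ the contribution of opposite sheets is $O(\ell^{-\infty})$, and the vertex polynomial at equal momenta is $k_\mu k_\nu$ for every $\xi$. Rescaling the momentum difference and using dominated convergence, we get, with $\omega_k^2=\bm k^2+m^2$,
\be\label{thermal}
\lim_{\ell\to\infty}\ell^3N(f_\ell,f_\ell)=\int\frac{d^3k\,d^3q}{(2\pi)^6}\,\frac{n_B(1+n_B)}{\omega_k^2}\,\big|k_\mu k_\nu\tilde f^{\mu\nu}(\bm k\cdot\bm q/\omega_k,\bm q)\big|^2 .
\ee
This is the variance for a free Bose gas; compare \cite{das} for the energy density.

Take any finite dimensional space on which (\ref{thermal}) is positive definite. All ten components averaged with one window $F\ge0$ form such a space. Conserved dual fields chosen at one scale can be dilated to all scales with the same bound. Hence $s=O(\ell^{-3/2})$ and $C_r=O(\ell^{3-3r/2})$. For every $K$, a fluid model exists on large enough cells, with $\eta=O(\ell^{-3/2})$.

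\subsection{The shortest scale of the correspondence}

We return to a single field on a general spacetime, with $\Phi=A\Phi_1$. For a finite dimensional space $\V$ of probes on the unit ball, put $\V_\ell=\{f_\ell:f\in\V\}$. In a fixed unit of length define
\be
\ell_*=A^{-1/d}.
\ee

\noindent\textbf{Result 3.} \emph{(a) Let $B(\Phi_1,\Phi_1)$ obey the strict null energy condition at $o$. Let $N_L$ be positive definite on $\V$; for $K=2$ it is enough that $N_Q$ is. Then there are $C,\ell_0>0$, independent of $A$, such that a fluid model of order $K$ exists on $\V_\ell$ whenever $C\ell_*\le\ell\le\ell_0$. It has $\eta=O\big((\ell_*/\ell)^d\big)$.}

\emph{(b) For any $\Phi_1$, including zero, there are a two dimensional $\V$ on which $N_Q$ is positive definite, and $c>0$ independent of $A$, with the following property. For $\ell\le c\ell_*$, no classical model of order two on $\V_\ell$ obeys the null energy condition almost surely.}
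\medskip

Put $\rho=A\ell^d=(\ell/\ell_*)^d$. For (a), take $\ell$ small and $\rho$ large, so that $A$ is large and $A\ell^{4-d}\ge\rho$. Let $\U$ be the coordinate ball of radius $\ell$. Since $\bar T=A^2B(\Phi_1,\Phi_1)+O(1)$, the mean obeys the strict null energy condition on $\U$, and $\kappa=O(A^{-2})$.

Let $h_\beta$ be a fixed basis of $\V$, and let $\hat O$ be whichever of $\hat L,\hat Q$ has a positive definite limiting covariance. The fields $\mathrm{Re}\av{\hat O_\ell(x/\ell)\hat O_\ell(h_\beta)}$ are conserved and uniformly bounded on $\U$. By (\ref{scale}), the matrix of their values on the probes $h_{\alpha,\ell}$ has a bounded inverse. We thus obtain uniformly bounded conserved fields dual to these probes. With this choice, the coefficients of $X_z$ along the dual fields have covariance $N(h_{\alpha,\ell},h_{\beta,\ell})$ under $\gamma$. Equations (\ref{LQ}) and (\ref{scale}) then give
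\be
s=O\big(A^{-2}(A\ell^{-d}+\ell^{-4})\big)=O(1/\rho).
\ee
This settles $K=2$.

For $K>2$, write $A^{-1}\ell^d\hat t=\hat L_\ell+(A\ell^{4-d})^{-1}\hat Q_\ell$. The operator $\hat L_\ell$ is Gaussian with variance bounded below, and all mixed moments are bounded by (\ref{scale}). So $\Delta_K=O(1/\rho)$, and Result 1 applies.

For (b), choose non-parallel future null vectors $n,n'$ and a nonzero window $F\ge0$. Let $\V$ be spanned by
\be
f_\pm^{\mu\nu}=n^\mu n^\nu F(y)\,[1\pm\cos(\omega\,n'\cdot y)] .
\ee
The form (\ref{NQ}) is positive definite on $\V$, since the Fourier transforms are analytic. The null energy condition makes both $T(f_{\pm,\ell})$ nonnegative, and therefore requires
\be\label{witness}
E\big(T(f_{+,\ell})\,T(f_{-,\ell})\big)\ge0 .
\ee

Now $N_Q(f_+,f_-)$ is the variance for the window $F$ minus the variance for $F\cos(\omega n'\cdot y)$. For large $\omega$, the transform of the second window exceeds $\tilde F(0)/4$ in modulus on a ball of fixed radius about $\omega n'$. Its variance grows at least as $\omega^4$ in (\ref{NQ}), and at least as $\omega^3$ in (\ref{NL}). Fix $\omega$ so large that $N_Q(f_+,f_-)<0$ and, if $d=3$, also $N_L(f_+,f_-)<0$.

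The operators $\hat L_\ell$ and $\hat Q_\ell$ are uncorrelated, so
\be
\av{\hat T(f_{+,\ell})\hat T(f_{-,\ell})}_s=O(A^4)+A^2\ell^{-2d}\big[N_L(f_+,f_-)+O(\ell)\big]+\ell^{-8}\big[N_Q(f_+,f_-)+O(\ell)\big].
\ee
If $\rho$ is small then so is $\ell$, because $A\ge1$. With positive constants $c_i$, the right side is then at most $A^4(c_1-c_2\rho^{-2})$ for $d=3$, and at most $A^4(c_1+c_3\rho^{-2}-c_4\rho^{-4})$ for $d=2$. Both are negative for small $\rho$, contrary to (\ref{witness}). This proves Result 3.

Both parts apply to the space in (b) when $K=2$, so the exponent of $\ell_*$ is sharp. As $w\propto A^2$, the two cases scale with the amplitude as
\be
\ell_*\sim(\hbar/w)^{1/4}\quad(\xi=0),\qquad\qquad \ell_*\sim(\hbar\,\xi^2\Phi^2/w^2)^{1/6}\quad(\xi\Phi(o)\ne0).
\ee

Part (b) also shows that the correspondences of \cite{satin1,satin2,satin3} cannot hold as identities of unsmeared kernels for any fluid obeying the null energy condition. This does not follow merely from the existence of negative quantum energy densities \cite{egj}, since a positive mean and any variance can always be reproduced by a positive random variable. The obstruction lies in the correlation between two probes.

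\subsection{Higher correlations without coarse graining}

If the energy condition is dropped, the Gaussian source of stochastic gravity is a classical model of order two on the space of all probes. We show that it cannot be improved by even one order.

\medskip\noindent\textbf{Result 4.} \emph{For every spacetime, mass, coupling and state considered here, and every $\nu>3$, there is no classical model of order three on the space of all probes with $E(|T(f)|^\nu)<\infty$ for each $f$. Moreover, every open set supports a two dimensional space of probes which has no classical model of order four.}
\medskip

The reason is that a probe with a large spacelike wave vector has almost no variance, but has a large three-point correlation with other probes.

We begin in the massless Minkowski vacuum, with Schwartz tensors $f=nnF$ and $h=nnH$. Let $\tilde H\ge0$ be smooth, even and nonzero, with compact support in the timelike region. Let $\tilde F(P)=b^{-3}\tilde F_1(P/b)$. Here $\tilde F_1\ge0$ is smooth and even, has compact support in the spacelike region, and is positive where $P^0=0$, $|\bm P|=1$.

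Since $k+k'$ is never spacelike, (\ref{modes}) gives $\hat Q_0(f)|0\rangle=0$. The vector $\hat Q_0(h)|0\rangle$ has the two-particle amplitude
\[
\psi(k,k')=[\xi(\alpha+\alpha')^2-\alpha\alpha']\tilde H(k+k').
\]
This is real, smooth and not identically zero, and has compact support away from $k=0$ and $k'=0$. Only the ordering with $f$ in the middle contributes to $M\equiv\av{\hat Q_0(f)\hat Q_0(h)^2}_s$, and
\be
M=\frac83\int d\tilde k\,d\tilde k'd\tilde k''\,\psi(k,k'')\psi(k',k'')\big[\alpha\alpha'+\xi(\alpha-\alpha')^2\big]\tilde F(k-k').
\ee
Put $\bm k'=\bm k-b\bm q$. By dominated convergence,
\be
\lim_{b\to0}M=\frac83\int d\tilde k\,d\tilde k''\,\frac{\alpha^2\psi(k,k'')^2}{(2\pi)^32|\bm k|}\int d^3q\,\tilde F_1(\bm k\cdot\bm q/|\bm k|,\bm q)>0 .
\ee
Fix $b$ so that $M>0$.

Next we transfer these probes to the curved spacetime. Let $\vartheta$ be smooth, supported in the unit ball and equal to one near the origin. With $J$ as in (\ref{scale}) for $r=3$, put $\mu=\ell^{-1/(6J)}$ and $\lambda=\mu/\ell$. Let $f^{(\lambda)}$ be the probe of size $\ell$ made from $\mu^4\vartheta(y)f(\mu y)$, so that
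\be
T(f^{(\lambda)})=\int T_{\mu\nu}(x)n^\mu n^\nu\,\vartheta(x/\ell)\,\lambda^4F(\lambda x)\,d^4x .
\ee
Define $h^{(\lambda)}$ in the same way.

The flat correlations are tempered and scale covariant, and $\vartheta(\cdot/\mu)f\to f$ in the Schwartz topology, as does the cut-off $h$ to $h$. The flat three-point function of the new probes is therefore $\mu^{12}(M+o(1))$. The error in (\ref{scale}) is $O(\ell\mu^{12+3J})=O(\ell^{1/2}\mu^{12})$. The terms containing $\hat L_\ell$ carry at least one factor $A\ell^{4-d}=O(\ell)$, so they obey the same bound if $J$ is chosen to exceed also the order of the flat correlations. Hence
\be\label{three}
\av{\hat t(f^{(\lambda)})\,\hat t(h^{(\lambda)})^2}_s=\lambda^{12}\big(M+o(1)\big).
\ee

On the other hand,
\be\label{two}
N(f^{(\lambda)},f^{(\lambda)})=O(\lambda^{-\infty}).
\ee
To see this, multiply the relevant component of $N$ by a fixed cutoff equal to one near $(o,o)$. The singular covectors of $N$ are causal. For a small enough cutoff, the Fourier transform of the product thus decays rapidly in the cone generated by $\mathrm{supp}\,\tilde F\times\mathrm{supp}\,\tilde F$. This gives (\ref{two}) with the factors $\vartheta(x/\ell)$ omitted. Restoring them changes the test functions by $O(\lambda^{-\infty})$ in every $C^j$ norm, because $F$ is a Schwartz function and $\lambda\ell$ is a positive power of $\lambda$.

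Suppose finally that a classical model exists, with $3<\nu\le4$ without loss of generality. On probes with support in a fixed compact set, the map $f\mapsto t(f)\in L^\nu$ has a closed graph and is therefore continuous. So $Z_1=t(f^{(\lambda)})$ and $Z_2=t(h^{(\lambda)})$ have $L^\nu$ norms bounded by a power of $\lambda$. By (\ref{two}), $\|Z_1\|_2=O(\lambda^{-\infty})$. Since $2\le\nu/(\nu-2)<\nu$, interpolation and H\"older's inequality give
\be
|E(Z_1Z_2^2)|\le\|Z_1\|_{\nu/(\nu-2)}\|Z_2\|_\nu^2=O(\lambda^{-\infty}),
\ee
which contradicts (\ref{three}).

For the last assertion, $\av{\hat t(h^{(\lambda)})^4}$ is bounded by a power of $\lambda$. For large $\lambda$, the quantum moments of $f^{(\lambda)}$ and $h^{(\lambda)}$ thus violate the inequality $E(Z_1Z_2^2)^2\le E(Z_1^2)E(Z_2^4)$. This proves Result 4.

In particular, the random tensor conjectured in equation (10) of \cite{bates2} does not exist. The construction offered there squares a classical Gaussian field, which produces $(\mathrm{Re}\,G)^2$ where the noise kernel requires $\mathrm{Re}(G^2)$. The distributions of \cite{ffr} concern one observable at a time and are not affected.

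\subsection{The perfect fluid}

Minimal coupling is identified with a perfect fluid in \cite{satin1,satin2,satin3}. For the coarse grained fluctuations this identification depends on the state.

Take the thermal state, and let $\V$ consist of all ten components averaged with a rotationally symmetric window $F\ge0$. In (\ref{thermal}) the probes $F\Lambda_p$ and $F\Lambda_{\pi_{12}}$ give the factors $|\bm k|^4/9$ and $k_1^2k_2^2$. The angular average of the second is $|\bm k|^4/15$. For the fluid constructed above the error in (\ref{rev}) is $O(\ell^{-9/2})$, while the variances are of order $\ell^{-3}$. Hence, for every $\xi$ including zero, the cell averages obey
\be
\lim_{\ell\to\infty}\frac{\C[\pi_{12},\pi_{12}]}{\C[p,p]}=\frac35 .
\ee

No perfect fluid with fluctuations of the same size can replace this one. If $\pi_{ab}=0$ and $\|T-\bar T\|\le\eta\le1$, then (\ref{rem}) gives $|t_{12}|\le\eta^2/\kappa$. Matching the variance of $t_{12}$ forces $\eta\ge\mathrm{const}\cdot\ell^{-3/4}$, which is much larger than $\ell^{-3/2}$.

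The situation is different for a large coherent field with $\xi=0$ and timelike gradient. In the rest frame of that gradient, the spatial part of $\hat L_0$ is $\delta_{ij}\,\partial_0\Phi_1(o)\,\partial_0\hat\chi$. The leading term of (\ref{LQ}) for $\ell\gg\ell_*$ then has no anisotropic stress in the short distance limit.

\section{Concluding Remarks}

We have shown that the correspondence between field and fluid fluctuations can be made exact, to any finite order, when the coarse grained fluctuations satisfy (\ref{crit}). The four-velocity is random, and is a unit timelike vector in every realisation. The correlations of each fluid variable follow from those of the field with a controlled error. For a large coherent field the correspondence ends at the length $\ell_*$. When all scales are resolved, a fluid cannot reproduce both the mean and the noise kernel, and a general classical source with finite fourth moments cannot go beyond them.

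Some basic questions remain open.
\begin{itemize}
\item The matched correlations do not fix the fluid ensemble uniquely. Whether a principle such as maximum entropy selects one with a local evolution law is not addressed here.
\item The constants $c$ and $C$ in Result 3 are not optimised. For $K>2$ that result assumes $N_L$ to be positive definite, which for $\xi=0$ excludes probes of the anisotropic stress alone.
\item The proofs of Results 1 and 2 use only a smooth conserved mean, conserved dual fields and finite moments. Verifying (\ref{crit}) for interacting fields would bring in viscosity and constitutive relations.
\end{itemize}

The results also bear on two applications.
\begin{itemize}
\item The conserved fields $X_z$ can serve as sources in an Einstein--Langevin equation for cosmological or stellar perturbations, with each realisation of $\bar T+X_z$ an admissible fluid. For thermal matter the anisotropic stress has to be kept.
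\item A non-Gaussian extension of stochastic gravity which matches the symmetrised quantum correlations has to fix a resolution or give up positive probabilities. Result 1 gives a sufficient condition for the first option to succeed.
\end{itemize}

\end{document}
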